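# Green currents of Kähler automorphisms by ordinary mollification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Dinh–Sibony theorem on Green currents of automorphisms of compact Kähler manifolds. It uses no blow-up, singular Green kernel, regularization theorem for positive currents, or super-potential. We mollify the test form and bound the change at each scale by a cohomological quantity. We also give a short proof of their theorem on the mixing measure. That proof shows that a strictly dominant dynamical degree is automatically a simple eigenvalue.

## 1. Statements and earlier work

Let $f$ be a holomorphic automorphism of a compact connected Kähler manifold $(X,\omega)$ of dimension $k\ge2$. Write $f^{n*}=(f^n)^*$ and $\omega_n=f^{n*}\omega$ for $n\in\mathbb Z$. The dynamical degree $d_j$ is the spectral radius of $f^*$ on $H^{j,j}(X,\mathbb R)$. We normalize $dd^c=i\partial\bar\partial$.

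"Positive" and $\le$ refer to strong positivity. A current is *weakly positive* if it is nonnegative on smooth positive test forms. The mass of a weakly positive or negative $(j,j)$-current $S$ is $\|S\|=|\langle S,\omega^{k-j}\rangle|$.

We use the definitions of [DS05]. A real current $\Phi$ is *DSH* if $\Phi=\Phi_1-\Phi_2$, where $\Phi_i\le0$ and $dd^c\Phi_i=\Omega_i^+-\Omega_i^-$ with $\Omega_i^\pm$ positive and closed. Its norm is $\|\Phi\|_{\rm DSH}=\inf\sum_i(\|\Phi_i\|+\|\Omega_i^+\|)$. Convergence in DSH means weak convergence with bounded norms. A current $S$ of order zero is

- *PB* if $|\langle S,\Phi\rangle|\le C\|\Phi\|_{\rm DSH}$ for all continuous DSH forms $\Phi$;
- *PC* if it extends to a continuous linear form on DSH currents.

The main theorem of Dinh and Sibony is the following.

**Theorem A** ([DS05, Theorem 4.1]). *Assume $\lambda:=d_s>d_{s-1}$. Let $l$ be the largest size of a Jordan block of $f^*$ on $H^{s,s}$ with eigenvalue of modulus $\lambda$, and put $a_n=n^{l-1}\lambda^n$. Let $\Gamma_s$ be the cone of PB positive closed $(s,s)$-currents $T$ with $f^*T=\lambda T$. Let $\mathcal C(T)$ be the cone of positive closed currents bounded above by a multiple of $T$.*

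1. *For every PB closed real $(s,s)$-current $S$, the averages*
$$S_N=\frac1N\sum_{n=1}^N\frac{f^{n*}S}{a_n}$$
*converge to an element of the span $\mathbb R\Gamma_s$ that depends only on the class $[S]$.*
2. *$\Gamma_s\neq\{0\}$, and every element of $\mathbb R\Gamma_s$ is PC.*
3. *The class map is injective on $\mathbb R\Gamma_s$, and on $\mathbb R\mathcal C(T)$ for $T\in\Gamma_s$. The cones $\Gamma_s$ and $\mathcal C(T)$ are finite dimensional and closed. If $[T]$ is extremal among classes of positive closed currents, then $T$ is extremal among positive closed currents.*

We also show that the nonzero current $T_0=\lim(\omega^s)_N$ integrates all quasi-psh functions. If the entropy $h(f)$ is positive, take for $s$ the first index with $d_s$ maximal. Then $f^*T_0=e^{h(f)}T_0$, by the Gromov–Yomdin formula $h(f)=\log\max d_j$.

The next theorem contains [DS05, Theorem 5.1], which assumes that the dynamical degrees are distinct.

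**Theorem B.** *Assume $\lambda:=d_p>d_j$ for all $j\ne p$.*

1. *$\lambda$ is an algebraically simple eigenvalue of $f^*$ on $H^{p,p}$, and the only one of modulus $\lambda$.*
2. *After rescaling $\omega$, the measures $\lambda^{-n-m}\omega_n^p\wedge\omega_{-m}^{k-p}$ converge to an invariant probability measure $\mu$ as $n,m\to\infty$. This measure is PC and mixing. It gives no mass to pluripolar sets or to sets of sufficiently small Hausdorff dimension.*

### Earlier proofs

The proof of Theorem A in [DS05] solves a $dd^c$-equation with sign and DSH estimates at every iterate. It uses the Bost–Gillet–Soulé kernel on the blow-up of the diagonal.

The super-potential theory of [DS10] gives more, including Hölder super-potentials and uniqueness of a Green current in its class. It uses the same kernel, together with regularization and deformation of positive closed currents. It remains the framework of recent work such as [BBR26]. For smooth initial forms there is a simple telescoping argument (see [DD12, §4]), which we use in §2. The difficulty lies in nonsmooth currents and in part 3.

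The measure is built in [DS05] by an induction on relative Green currents. The last step of the mixing argument there deduces that an $f^n$-invariant function is constant, which requires ergodicity of $f^n$ and not just of $f$. In [DS10], mixing is proved under additional hypotheses on the dominant eigenvalues.

Conclusion B(1), called "simple action on cohomology", is a standing assumption in [DD12, BBR26, LZ26]. It is known for $p=1$ [Tr12]. Hu [Hu26] recently proved the degree asymptotics that exclude Jordan blocks.

### What is new

For Theorem A, two arguments replace the kernel and the theory built on it.

- Ordinary mollification gives a direct estimate for exact currents (Proposition 3).
- The PB condition, tested on the iterates of one positive form, shows that limit currents are dominated by a multiple of $T_0$. So no DSH potential has to be constructed.

The only tools are basic Hodge theory, the Künneth formula, a Thom form and Cauchy–Schwarz. The proof is complete in §§2–3.

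For Theorem B, one correlation inequality replaces the relative currents and the spectral argument (§4). This part uses two further classical results, the mixed Hodge index theorem and the Aubin–Yau theorem. To my knowledge, B(1) is new for general $p$.

We do not need the relative Green currents of [DS05], but §5 recovers them briefly. No result of [DS05] or [DS10] is used.

### Two standard facts

We use the following throughout.

- A smooth real $(j,j)$-form $v$ satisfies $\pm v\le C\|v\|_\infty\omega^j$.
- The class of a weakly positive closed current has norm comparable to its mass. Hence masses of pull-backs, and of products with smooth positive closed forms, can be estimated in cohomology.

In particular, $\|\omega_n^j\|=\|\omega_{-n}^{k-j}\|$ is comparable to the norm of $f^{n*}$ on $H^{j,j}$.

## 2. Smooth forms

In §§2–3 we assume the hypothesis of Theorem A. Put $q=k-s$, fix $d_{s-1}<\delta<\lambda$, and let $M$ be the action of $f^*$ on $H^{s,s}(X,\mathbb R)$. Thus $\|\omega_{-n}^q\|\asymp a_n$ and $\|\omega_{-n}^{q+1}\|\lesssim\delta^n$.

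For a smooth real form $S$ put
$$|S|_*=\sup\{|\langle S,\Phi\rangle|:\|\Phi\|_{\rm DSH}\le1\}\lesssim\|S\|_\infty .$$
A sequence of smooth forms that is Cauchy for this norm converges uniformly on bounded subsets of DSH. Its limit, if of order zero, is therefore PC.

If the forms are positive, they also converge on continuous test forms, so the limit is PB as well. In that case the trace measure of the limit integrates every quasi-psh function $\varphi$. Indeed, the integrals of $\varphi$ against the approximating trace measures are bounded, and $\varphi$ is upper semicontinuous.

**Lemma 1.** *Let $S$ be a smooth closed real $(s,s)$-form. Then $S_N$ converges for $|\cdot|_*$ to an element of $\mathbb R\Gamma_s$ that depends only on $[S]$. If $M[S]=\lambda[S]$, then $\lambda^{-n}f^{n*}S$ is Cauchy for $|\cdot|_*$.*

*Proof.* For a smooth real $(s-1,s-1)$-form $v$ we have $\pm f^{n*}v\lesssim\|v\|_\infty\omega_n^{s-1}$. Moving $dd^c$ onto the test current gives
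$$|dd^cf^{n*}v|_*\lesssim\delta^n\|v\|_\infty. \tag{1}$$
By the $dd^c$-lemma we may therefore assume that $S=h(c)$, the harmonic representative of a class $c$. The same lemma gives a linear map $U$, with values in smooth forms, such that $f^*h(c)=h(Mc)+dd^cU(c)$. Iterating,
$$f^{n*}h(c)=h(M^nc)+\sum_{j=0}^{n-1}dd^cf^{j*}U(M^{n-1-j}c). \tag{2}$$
If $Mc=\lambda c$, then (1) and (2) show that $\lambda^{-n}f^{n*}h(c)$ converges for $|\cdot|_*$ to
$$G(c)=h(c)+\sum_{j\ge0}\lambda^{-j-1}dd^cf^{j*}U(c).$$
Clearly $f^*G(c)=\lambda G(c)$.

Now let $c$ be arbitrary. By the Jordan form, $M^n/a_n$ is a finite sum of terms $e^{in\vartheta}\Pi_\vartheta$, plus $O(1/n)$. Its Cesàro means therefore converge to an operator $\Pi$ with $M\Pi=\lambda\Pi$.

Divide (2) by $a_n$ and average over $n\le N$. The argument of $U$ in the $j$-th term is $O(\lambda^{-j})$ uniformly in $N$, and it tends to $\lambda^{-j-1}\Pi c$. By (1) and dominated convergence, $S_N\to G(\Pi c)$.

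For positive $S$ the limit lies in $\Gamma_s$, by the remarks before the lemma. In general, write $S=(S+C\omega^s)-C\omega^s$. ∎

Since $\|\omega_n^s\|\asymp a_n$, the current $T_0=\lim(\omega^s)_N\in\Gamma_s$ is nonzero. Its trace measure integrates all quasi-psh functions.

## 3. Mollification and the proof of Theorem A

Let $Z=X\times X$, with points $(x,y)$, diagonal $\Delta$ and Kähler form $\varpi=\omega(x)+\omega(y)$. Let $\mathbb B\subset TX$ be the bundle of closed balls of a small fixed radius, equipped with any Riemannian metric. For $0<r\le1$, the map
$$e_r(x,v)=(x,\exp_x(rv))$$
identifies $\mathbb B$ with a tube around $\Delta$ of width comparable to $r$.

This tube can be magnified to unit size without changing the Kähler class. The construction is that of Demailly–Păun [DP04, §2].

**Lemma 2.** *There are Kähler forms $g_r$ on $Z$, all cohomologous to the same multiple of $\varpi$, such that the maps $e_r^{-1}:(e_r(\mathbb B),g_r)\to\mathbb B$ have uniformly bounded differentials.*

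*Proof.* Take a finite atlas $(U_i,z_i)$ of $X$. Take a partition of unity $\chi_0,\chi_i$ on $Z$ subordinate to $Z\setminus\Delta$ and the sets $U_i\times U_i$. Put
$$\rho=\chi_0+\sum_i\chi_i\,|z_i(y)-z_i(x)|^2\asymp\operatorname{dist}(x,y)^2 .$$

Near a point of $\Delta$, use coordinates $(x,w)$ with $w=y-x$. Each relevant $z_i(y)-z_i(x)$ is an invertible holomorphic matrix times $w$. So $\rho=|w|_H^2$ for a smooth Hermitian metric $H$ on the trivial bundle. Let $D$ be its Chern connection and $\Theta$ its curvature. The Levi form of $\log(\rho+r^2)$ at a vector $\xi$ is
$$\frac{|D_\xi w|_H^2-\langle\Theta_{\xi\bar\xi}w,w\rangle_H}{\rho+r^2}-\frac{|\langle D_\xi w,w\rangle_H|^2}{(\rho+r^2)^2}\ \ge\ \frac{r^2|D_\xi w|_H^2}{(\rho+r^2)^2}-C|\xi|^2 .$$
Away from $\Delta$, this Levi form is bounded uniformly in $r$. Hence, for a large constant $C'$,
$$g_r:=C'\varpi+dd^c\log(\rho+r^2)\ge\varpi .$$
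On $e_r(\mathbb B)$ we have $|w|\lesssim r$ and $Dw=dw+O(|w|)$. So the metric $g_r$ is at least a constant times $|dx|^2+r^{-2}|dw|^2$ there.

Finally, $e_r^{-1}(x,w)=(x,V(x,w)/r)$, with $V$ smooth and $V(x,0)=0$. Its differential on $e_r(\mathbb B)$ is $O(|dx|+|dw|/r)$. ∎

Say that a closed current $T$ *dominates* $R$ if $T+R$ and $T-R$ are weakly positive.

**Proposition 3.** *Let $\Phi$ be a smooth real $(q,q)$-form. There is a constant $C_\Phi$ such that, whenever $T$ dominates an exact $(s,s)$-current $R$,*
$$|\langle f^{n*}R,\Phi\rangle|\le C_\Phi\, n\sqrt{a_n\delta^n}\,\|T\|\qquad(n\ge1).$$

Note that $n\sqrt{a_n\delta^n}=o(\lambda^n)$.

*Proof.* Put $\Psi=f^n_*\Phi$. For a smooth real $(2k-1)$-form $\sigma$ on $Z$, set
$$J(\sigma)=\int_Z R(x)\wedge\sigma\wedge d\Psi(y).$$

*Step 1: mollify.* Let $\tau$ be a Thom form of $TX$, that is, a smooth closed $2k$-form with integral $1$ on each fibre [BT82, §6]. Choose it supported in the interior of $\mathbb B$. Let $\iota\tau$ be its contraction with the radial vector field. Define smooth forms on $Z$ by
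$$\tau_r=(e_r)_*\tau,\qquad \sigma_r=(e_r)_*(\iota\tau).$$
Cartan's formula gives $r\,\partial_r\tau_r=-d\sigma_r$. Lemma 2 gives $|\sigma_r|_{g_r}\lesssim1$.

Consider $I(r)=\int_Z R(x)\wedge\tau_r\wedge\Psi(y)$. This is the value of $R$ on the fibre integral of $\tau\wedge e_r^*(\Psi(y))$. That fibre integral tends to $\Psi$ in $C^\infty$ as $r\to0$, so $I(r)\to\langle R,\Psi\rangle$. By Stokes, $rI'(r)=-J(\sigma_r)$.

By Künneth, $\tau_1=\sum\alpha_i(x)\wedge\beta_i(y)+d\sigma'$, with $\alpha_i,\beta_i$ closed and $\sigma'$ smooth. Since $R$ is exact, it vanishes on the $\alpha_i$, so $I(1)=J(\sigma')$. Therefore
$$\langle R,\Psi\rangle=J(\sigma')+\int_0^1J(\sigma_r)\,\frac{dr}r. \tag{3}$$

*Step 2: a bound valid at every scale.* Suppose $|\sigma|_{g_r}\lesssim1$, and write $\eta=\omega_{-n}(y)$. Only the $(k+q,k+q)$-component $\Xi$ of $\sigma\wedge d\Psi(y)$ contributes to $J(\sigma)$. We claim that for all $t>0$,
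$$\pm\,\Xi\lesssim(t\,g_r+t^{-1}\eta)\wedge g_r^{k-1}\wedge\eta^q. \tag{4}$$

Indeed, $|d\Psi|_{\omega_{-n}}\le\sup|d\Phi|_\omega$. At a given point, expand $\sigma$ in a $g_r$-orthonormal coframe and $d\Psi$ in an $\omega_{-n}$-orthonormal coframe. Positive forms span the $(j,j)$-forms. So $\Xi$ is a sum of boundedly many terms $\operatorname{Re}(i\zeta\wedge\bar\xi)\wedge P\wedge Q$, where $\zeta,\xi$ are $(1,0)$-forms and
$$i\zeta\wedge\bar\zeta\lesssim g_r,\qquad i\xi\wedge\bar\xi\lesssim\eta,\qquad 0\le P\lesssim g_r^{k-1},\qquad 0\le Q\lesssim\eta^q .$$
Now (4) follows from $\pm2\operatorname{Re}(i\zeta\wedge\bar\xi)\le t\,i\zeta\wedge\bar\zeta+t^{-1}i\xi\wedge\bar\xi$.

Since $T$ dominates $R$, we can bound $|J(\sigma)|$ by the integral of $T(x)$ against the right side of (4). All factors in that integral are closed, so $g_r$ may be replaced by $C'\varpi$. This gives $|J(\sigma)|\lesssim(ta_n+t^{-1}\delta^n)\|T\|$. Optimizing in $t$,
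$$|J(\sigma')|+|J(\sigma_r)|\lesssim\sqrt{a_n\delta^n}\,\|T\|\quad\text{uniformly in } r. \tag{5}$$

*Step 3: only $O(n)$ scales matter.* For a large constant $L$ we have $\|d\Psi\|_\infty\lesssim L^n$. Also $|\sigma_r|_\varpi\lesssim r^{1-2k}$. For each $x$, the form $\sigma_r$ is supported in a $y$-ball of volume $O(r^{2k})$. Hence
$$|J(\sigma_r)|\lesssim rL^n\|T\|.$$
In (3), use this bound for $r\le L^{-2n}$ and use (5) for the remaining $r$. ∎

### Proof of Theorem A

We first prove a rigidity statement.

$(*)$ *If $f^*T=\lambda T$ and $T$ dominates an exact current $R$, then $R=0$.*

Indeed, $T$ also dominates $R^{(n)}=\lambda^nf^n_*R$. By Proposition 3, $\langle R,\Phi\rangle=\lambda^{-n}\langle f^{n*}R^{(n)},\Phi\rangle\to0$.

*Part 3.* Every element of $\mathbb R\Gamma_s$ or $\mathbb R\mathcal C(T)$ is dominated by an element of $\Gamma_s$. So $(*)$ gives injectivity, and hence finite dimension. Each cone is the set of positive elements of its span, so it is closed.

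Suppose $[T]$ is extremal and $T=S+S'$, with $S,S'$ positive and closed. Then $[S]=c[T]$ for some $c$, so $S=cT$ by injectivity.

*Part 1.* The current $R=S-h([S])$ is exact and PB. By Lemma 1, it suffices to show that $R_N\to0$.

Let $\Phi$ be a smooth positive $(q,q)$-form. Then $f^n_*\Phi$ is positive, has mass $\langle\omega_n^s,\Phi\rangle$, and satisfies $\pm dd^cf^n_*\Phi\lesssim\omega_{-n}^{q+1}$. If $C$ is the PB constant of $R$, this gives
$$|\langle f^{n*}R,\Phi\rangle|\le C\|f^n_*\Phi\|_{\rm DSH}\le C\langle\omega_n^s,\Phi\rangle+O(\delta^n).$$
Dividing by $a_n$ and averaging,
$$\limsup_N|\langle R_N,\Phi\rangle|\le C\langle T_0,\Phi\rangle .$$
Positive forms span the test forms, so $(R_N)$ is relatively compact in the space of currents. Every cluster value is exact and dominated by $CT_0$, so it vanishes by $(*)$.

*Part 2.* We have seen that $T_0\ne0$. Let $S\in\mathbb R\Gamma_s$. The exact current $S-h([S])$ is dominated by a positive closed current. So Proposition 3 gives $S=\lim\lambda^{-n}f^{n*}h([S])$. By Lemma 1 this sequence is Cauchy for $|\cdot|_*$, and $S$ is PC. ∎

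## 4. Proof of Theorem B

Put $q=k-p$, fix $\max_{j\ne p}d_j<\delta<\lambda$, and let $\theta=\delta/\lambda$. Section 2 applies to $f$ in bidegree $(p,p)$ and to $f^{-1}$ in bidegree $(q,q)$. The two actions on cohomology are a matrix $M$ and its transpose. Set
$$T_n^+=\lambda^{-n}\omega_n^p,\qquad T_n^-=\lambda^{-n}\omega_{-n}^q,\qquad b_n=\int\omega_n^p\wedge\omega^q\asymp\|M^n\|.$$

We use two classical theorems.

- **Mixed Hodge index theorem** [Gr90, DN06]. If $\Omega$ is a product of $k-2$ Kähler forms, the quadratic form $\int\alpha^2\wedge\Omega$ on $H^{1,1}(X,\mathbb R)$ has exactly one positive eigenvalue.
- **Aubin–Yau theorem** [Au78, Ya78]. Given a Kähler form $A_0$, a smooth volume form $\nu$ and $\varepsilon>0$, there is a smooth function $u$ with $A_0+dd^cu>0$ and $(A_0+dd^cu)^k=e^{\varepsilon u}\nu$.

### Step 1: $b_n/\lambda^n$ has a positive limit

This is a special case of a result of [Hu26], which also rests on the Hodge index theorem. We include a proof. Put
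$$m_{ij}=\int\omega_{n+1}^i\wedge\omega_n^{p-i}\wedge\omega_{-1}^j\wedge\omega^{q-j}\asymp b_n\gtrsim\lambda^n.$$
For $0\le i<p$ and $0\le j<q$, take $\Omega=\omega_{n+1}^i\wedge\omega_n^{p-1-i}\wedge\omega_{-1}^j\wedge\omega^{q-1-j}$. The Gram matrix of $(\omega_n,\omega_{n+1};\omega,\omega_{-1})$ has diagonal blocks $O(\delta^n)$ and off-diagonal block $K=(m_{i+a,j+b})_{a,b\in\{0,1\}}$.

Its eigenvalues are therefore within $O(\delta^n)$ of the singular values of $K$ and their negatives. At most one eigenvalue is positive, so the smaller singular value is $O(\delta^n)$. Thus $\det K=O(\delta^nb_n)$, and
$$\log\frac{m_{ij}\,m_{i+1,j+1}}{m_{i+1,j}\,m_{i,j+1}}=O(\theta^n).$$
Summing over $i,j$ gives $\log(b_nb_{n+2}/b_{n+1}^2)=O(\theta^n)$. Hence $\log(b_{n+1}/b_n)=\log\lambda+O(\theta^n)$, which proves the claim.

Rescale $\omega$ so that $b_n/\lambda^n\to1$. Since $M^n/\lambda^n$ is bounded, (1) and (2) show that $|T_n^\pm|_*$ is bounded.

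We also note a product estimate. If $S,S'$ are smooth of complementary bidegrees and $S'$ is positive and closed, then
$$|S\wedge S'|_*\lesssim|S|_*\,|S'|_*. \tag{6}$$
To see this, let $S$ have bidegree $(j,j)$, and decompose a DSH function $\varphi=\varphi_1-\varphi_2$ as in §1. The current $\varphi_iS'$ is negative with mass $|\langle S',\varphi_i\omega^j\rangle|$, and its $dd^c$ is $(\Omega_i^+-\Omega_i^-)\wedge S'$. So $\|\varphi S'\|_{\rm DSH}\lesssim|S'|_*\|\varphi\|_{\rm DSH}$, which gives (6).

### Step 2: a correlation inequality

For smooth real forms $\Phi,\Psi$ of bidegrees $(q,q)$ and $(p,p)$, consider the bounded sequence
$$B_N(\Phi,\Psi)=\lambda^{-N}\int\Phi\wedge f^{N*}\Psi .$$
Write $N=n+n'$ with $n=\lfloor N/2\rfloor$, and put
$$D_{N,m}(\Phi,\Psi)=B_N(\Phi,\Psi)-\langle T^+_{n'+m},\Phi\rangle\langle T^-_{n+m},\Psi\rangle .$$
We claim that if $\Phi\gtrsim\omega^q$ and $\Psi\gtrsim\omega^p$, then
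$$\limsup_{m\to\infty}\ \limsup_{N\to\infty}D_{N,m}(\Phi,\Psi)\le0. \tag{7}$$
The proof adapts Popovici's Monge–Ampère and Cauchy–Schwarz argument ([Po16]; see also [LX17]) to forms that are only nearly closed.

Fix $m$. Let $\beta=\lambda^{-n}f^{n*}\Psi$ and $\gamma=\lambda^{-n'}f^{n'}_*\Phi$. Then $\beta\wedge\gamma=B_N\nu$, where $B_N=B_N(\Phi,\Psi)\asymp1$ and $\nu\asymp T_n^+\wedge T_{n'}^-$ is a volume form of mass $1$.

Put $A_0=\omega_m+\omega_{-m}$ and $V=\int A_0^k\ge\binom kp b_{2m}$. Solve
$$A^k=Ve^{u/N}\nu,\qquad A=A_0+dd^cu>0 .$$
Evaluating at the extrema of $u$ gives
$$\|u\|_\infty\le N\|\log(V\nu/A_0^k)\|_\infty=O_m(N^2).$$
Since $\int e^{u/N}\nu=1$, we have $\max u\ge0$. The $A_0$-psh functions with maximum $0$ are bounded in $L^1$, hence in DSH. So (6), tested on $u-\max u$, gives $\int u\,\nu\ge-C_m$. By Jensen's inequality, $\int e^{u/2N}\nu\ge1-o(1)$ as $N\to\infty$.

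For positive forms $\beta,\gamma$ there is a pointwise inequality of densities,
$$(\beta\wedge\gamma)\,A^k\le\binom kp(\beta\wedge A^q)(\gamma\wedge A^p).$$
By bilinearity it reduces to Hadamard's inequality $|\xi\wedge\zeta|_A\le|\xi|_A|\zeta|_A$ for decomposable forms of types $(p,0)$ and $(q,0)$. Take square roots, integrate, and apply Cauchy–Schwarz. We obtain
$$(1-o(1))\,B_N\,b_{2m}\le\int\beta\wedge A^q\cdot\int\gamma\wedge A^p. \tag{8}$$

We now evaluate the right side. Since $\pm dd^c\beta\lesssim\lambda^{-n}\omega_n^{p+1}$,
$$\int\beta\wedge(A^q-A_0^q)=\sum_{i=0}^{q-1}\int u\,dd^c\beta\wedge A^i\wedge A_0^{q-1-i}=O_m(N^2\theta^n)\to0 .$$
Expand $A_0^q$. The term $\omega_{-m}^q$ contributes $\lambda^m\langle T^-_{n+m},\Psi\rangle$. For $n\ge m$, each other term is at most a constant times
$$\int T_n^+\wedge\omega_m^j\wedge\omega_{-m}^{q-j}=\lambda^{-m}\|f^{2m*}(T^+_{n-m}\wedge\omega^j)\|\lesssim\lambda^m\theta^{2m}\qquad(j\ge1),$$
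with constants independent of $m$. Therefore
$$\int\beta\wedge A^q=\lambda^m\big(\langle T^-_{n+m},\Psi\rangle+O(\theta^{2m})\big)+o(1).$$
Symmetrically,
$$\int\gamma\wedge A^p=\lambda^m\big(\langle T^+_{n'+m},\Phi\rangle+O(\theta^{2m})\big)+o(1).$$
Since $b_{2m}/\lambda^{2m}\to1$, (8) gives (7).

### Step 3: the inequality is an equality

Split $\omega^q=\Phi_1+\Phi_2$ and $\omega^p=\Psi_1+\Psi_2$, with $\Phi_i\gtrsim\omega^q$ and $\Psi_j\gtrsim\omega^p$. The four numbers $D_{N,m}(\Phi_i,\Psi_j)$ satisfy (7). Their sum $D_{N,m}(\omega^q,\omega^p)$ tends to $0$ by Step 1. So each of them also satisfies the opposite bound. Such forms span all smooth real forms, hence
$$\lim_{m\to\infty}\ \limsup_{N\to\infty}|D_{N,m}(\Phi,\Psi)|=0\qquad\text{for all }\Phi,\Psi. \tag{9}$$

Applied to harmonic forms, (9) shows that every cluster value of the bounded sequence $M^N/\lambda^N$ has rank at most one. By the Jordan form, this rank is the number of eigenvalues of modulus $\lambda$, counted with multiplicity. Since $[T_0]$ is an eigenvector for $\lambda$, this proves B(1).

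It follows that $M^n/\lambda^n$ converges exponentially fast. By (1) and (2), there is $\kappa<1$ with
$$|T^\pm_{n+1}-T^\pm_n|_*\lesssim\kappa^n. \tag{10}$$
Let $T^\pm=\lim T_n^\pm$. Then (9) becomes
$$B_N(\Phi,\Psi)\longrightarrow\langle T^+,\Phi\rangle\langle T^-,\Psi\rangle. \tag{11}$$

### Step 4: the measure

By (6) and (10), the positive forms $\mu_{n,m}=T_n^+\wedge T_m^-$ converge for $|\cdot|_*$, with error $O(\kappa^n+\kappa^m)$. The limit $\mu=T^+\wedge T^-$ has mass $1$. It is invariant because $f^*\mu_{n,m}=\mu_{n+1,m-1}$. By §2 it is PC and integrates quasi-psh functions, so it gives no mass to pluripolar sets.

*Dimension.* Fix $x\in X$ and take $\rho$ from the proof of Lemma 2. The function
$$\varphi=\log(\rho(x,\cdot)+2r^2)-\log(\rho(x,\cdot)+r^2)$$
has DSH norm bounded uniformly in $x$ and in small $r$. It is nonnegative, it is $\gtrsim1$ on the ball $B(x,r)$, and $\int\varphi\,\omega^k\lesssim r^2$. Since $\mu_{n,n}\lesssim L^n\omega^k$ for some $L>1$,
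$$\mu(B(x,r))\lesssim\kappa^n+L^nr^2 .$$
Choosing $L^n\asymp1/r$ gives $\mu(B(x,r))\lesssim r^\alpha$ for some $\alpha>0$. So $\mu$ vanishes on sets of Hausdorff dimension less than $\alpha$.

*Mixing.* Let $\varphi,\psi$ be smooth real functions. Put $\chi_N=\varphi\cdot(\psi\circ f^N)$ and
$$c_{n,m}(N)=\langle\mu_{n+N,m},\chi_N\rangle=B_N(\varphi T_m^-,\psi T_n^+).$$
The function $\chi_N$ is the pull-back of $\varphi(x)\psi(y)$ by $(\mathrm{id},f^N)$, so $\pm dd^c\chi_N\lesssim\omega+\omega_N$. Moreover,
$$\|\omega_N\wedge T^+_{n+N}\|=\lambda^{-N}\|f^{N*}(\omega\wedge T_n^+)\|\lesssim1 .$$
Thus $\chi_NT^+_{n+N}$ is bounded in DSH. By (10), $|c_{n,m+1}-c_{n,m}|\lesssim\kappa^m$ uniformly in $n$ and $N$. Exchanging $f$ and $f^{-1}$ gives $|c_{n+1,m}-c_{n,m}|\lesssim\kappa^n$. Hence
$$\langle\mu,\chi_N\rangle=c_{n,n}(N)+O(\kappa^n)\quad\text{uniformly in }N.$$
By (11), $c_{n,n}(N)\to\langle T^+,\varphi T_n^-\rangle\langle T^-,\psi T_n^+\rangle$ as $N\to\infty$. Letting $n\to\infty$ gives $\langle\mu,\chi_N\rangle\to\langle\mu,\varphi\rangle\langle\mu,\psi\rangle$. Smooth functions are dense in $L^2(\mu)$, so $\mu$ is mixing. ∎

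## 5. Complement: relative Green currents

Formula (2) also gives the remaining theorem of Dinh and Sibony, [DS05, Theorem 3.1].

Let $T\ne0$ be a positive closed $(s,s)$-current, $s<k$, with $f^*T=\lambda_TT$ and $\lambda_T>0$. The Jordan form of $f^*$ on $H^{1,1}$ modulo the annihilator of $[T]$ gives numbers $\lambda,l$ with $\|T\wedge\omega_n\|\asymp a_n:=n^{l-1}\lambda^n$. Assume $\lambda>1$, and put $K=\lim\|Df^n\|_\infty^{1/n}$.

Let $\Gamma(T)$ be the cone of positive currents $T\wedge S$ with $T\wedge f^*S=\lambda T\wedge S$. Here $S$ ranges over closed real $(1,1)$-currents whose potentials are $\alpha$-Hölder for all $\alpha\in(0,1]$ with $K^\alpha<\lambda$.

**Proposition 4.** *The cone $\Gamma(T)$ is closed and finite dimensional. If $R$ is a closed real $(1,1)$-current with continuous potential, the Cesàro means of $T\wedge f^{n*}R/a_n$ converge to an element of $\mathbb R\Gamma(T)$ that depends only on $[R]$. If $[R]$ is Kähler, the limit lies in $\Gamma(T)\setminus\{0\}$.*

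*Proof.* Use $M,h,U$ in bidegree $(1,1)$. Split $H^{1,1}=H'\oplus H''$ according to the eigenvalues of modulus $<\lambda$ and $\ge\lambda$. For $c\in H''$ put
$$G(c)=h(c)+dd^c\sum_{j\ge0}U(M^{-j-1}c)\circ f^j .$$
The series converges geometrically in each required Hölder norm, and $f^*G(c)=G(Mc)$. So $\Lambda=\lambda_T^{-1}f^*$ acts on the finite-dimensional space $E=T\wedge G(H'')$.

Write $R=h(c')+G(c'')+dd^cv$, with $c'\in H'$, $c''\in H''$ and $v$ continuous. By (2), in the weak sense,
$$T\wedge f^{n*}R=\Lambda^n\big(T\wedge G(c'')\big)+o(\lambda^n).$$
Taking $R=S$ shows that $\Gamma(T)\subset E$. So $\Gamma(T)$ is the positive part of $\ker(\Lambda-\lambda)\subset E$, which is closed and finite dimensional.

Taking $R$ smooth shows that $\Lambda^n/a_n$ is bounded on $E$. By the Jordan form, its Cesàro means converge to a map into $\ker(\Lambda-\lambda)$. If $R$ is a Kähler form, the limit current is positive and nonzero. Kähler classes span $H^{1,1}$, which finishes the proof. ∎
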